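\documentclass[12pt,oneside]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{Coarse medians of rank two and path decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a locally finite coarse median graph of rank two and finite Assouad--Nagata dimension which has no quasimedian coarse embedding into any median metric space. So finite asymptotic dimension, which guarantees a cubical model in rank one, does not do so in rank two. The construction uses a graph of bounded valence without Property A which has a path decomposition into sets of asymptotic dimension at most one.
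\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bowditch's coarse median spaces \cite{Bow} are metric spaces with a ternary operation that can be modelled, on any finite set of points, by the median of a CAT(0) cube complex. The error may depend on the number of points, and the dimension of the complexes needed is called the rank. Hyperbolic spaces and mapping class groups are the main examples.

It is natural to ask when one cube complex can model the whole space, in the sense that there is a quasi-isometry between the two which is \emph{quasimedian} (preserves medians up to a bounded error). Dimension is an obstruction: finite dimensional CAT(0) cube complexes have finite asymptotic dimension \cite{Wri}, while a general hyperbolic space need not. In rank one it is the only obstruction. Indeed Petyt \cite[Theorem 4.8]{Pet}, using the embedding theorem of \cite{BDS}, has shown that every geodesic hyperbolic space of finite asymptotic dimension has a finite dimensional cubical model. He also constructs such models for mapping class groups.

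In higher rank, several cubical arguments are known to carry over to coarse medians. \v Spakula and Wright \cite{SW} obtained Yu's Property A in this way, for quasigeodesic coarse median spaces of finite rank that are uniformly locally finite and of at most exponential growth; see also \cite{ANWZ}. They asked whether, for groups, the conclusion can be improved to finite asymptotic dimension.

Our main result, Theorem \ref{thm:main}, is that even finite asymptotic dimension with linear control does not make a coarse median space cubical. We construct a locally finite graph, carrying a coarse median of rank two, which has finite Assouad--Nagata dimension and has no quasimedian coarse embedding into any median metric space. This rules out CAT(0) cube complexes of finite or infinite dimension, products of trees and $L^1$. By Petyt's theorem the rank is the least possible. The obstruction differs from those of Chepoi and Hagen \cite{CH} and Davies and Petyt \cite{DP}, which concern embeddings of cube complexes into products of trees.

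The example rests on a fact about Property A itself, Theorem \ref{thm:hurewicz}. Suppose that a graph of bounded valence maps to $\R$, and that preimages of intervals of any given length have asymptotic dimension at most $n$, uniformly. If the map is Lipschitz, the graph has asymptotic dimension at most $n+1$ by the Hurewicz theorem of Bell and Dranishnikov \cite{BD}. A map that is merely continuous amounts to a path decomposition. For these there are positive results when the bags have bounded size \cite{Bon}, or are unions of boundedly many bounded sets \cite{NSS}; see also \cite{LN}. We show that once the bags may be one dimensional, the graph need not have Property A, or even embed coarsely into Hilbert space. The reason is combinatorial: there are graphs of minimal valence $8$ that can be swept out so that, at each moment, a large neighbourhood of the front is a forest.

The result has two limitations. It concerns quasimedian maps only. Moreover, our coarse median graph is not \emph{uniformly} locally finite, so it does not settle the question of \v Spakula and Wright, and it says nothing about groups. The first limitation suggests a question: does every geodesic coarse median space of finite rank and finite Assouad--Nagata dimension embed quasi-isometrically into a finite product of trees, if the embedding may ignore the medians?

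\medskip

Section \ref{sec:prelim} collects the definitions. Section \ref{sec:obstr} describes the obstruction to embeddings that we use. The sweepouts are built in Section \ref{sec:ordered} and applied to Property A in Section \ref{sec:path}. The coarse median space is constructed in Section \ref{sec:coarsemed}.

\section{Preliminaries}\label{sec:prelim}

Graphs have no loops or multiple edges, and their vertex sets carry the edge-path metric. We write $N_R(A)$ for the closed $R$-neighbourhood of $A$, and $\N=\{0,1,\dots\}$.

\subsection{Median spaces}\label{subsec:median}

A metric space $(M,\rho)$ is \emph{median} if for all $x_1,x_2,x_3\in M$ there is a unique point $m$, their \emph{median}, with $\rho(x_i,m)+\rho(m,x_j)=\rho(x_i,x_j)$ for $i\neq j$. Vertex sets of CAT(0) cube complexes are median. So is the real Banach space $L^1(\Omega)$, where the median is the pointwise middle value, denoted $\med$. Every median space embeds isometrically into some $L^1(\Omega)$ \cite{CDH}; by uniqueness, such an embedding preserves medians.

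Sending $\phi\in L^1(\Omega)$ to the signed characteristic function of the region between the graphs of $0$ and $\phi$ gives a map $J:L^1(\Omega)\to L^2(\Omega\times\R)$ with
\begin{equation}\label{eq:J}
  \|J\phi-J\psi\|_2^2=\|\phi-\psi\|_1.
\end{equation}

\subsection{Coarse median spaces}\label{subsec:coarsemed}

We follow \cite{Bow}. A finite median algebra is the vertex set of a finite CAT(0) cube complex with its median. Its \emph{rank} is the largest $d$ such that it has a subalgebra isomorphic to $\{0,1\}^d$.

A map $\mu:X^3\to X$ on a metric space $(X,\rho)$ is a \emph{coarse median of rank at most $d$} if there are constants $H(p)$, $p\in\N$, such that:
\begin{itemize}
  \item[(C1)] $\rho(\mu(x_1,x_2,x_3),\mu(y_1,y_2,y_3))\leq H(0)\bigl(1+\sum_i\rho(x_i,y_i)\bigr)$ for all $x_i,y_i\in X$.
  \item[(C2)] For each $A\subset X$ with $1\leq|A|\leq p$ there are a finite median algebra $\Pi$ of rank at most $d$ and maps $\pi:A\to\Pi$, $\sigma:\Pi\to X$, such that $\sigma$ preserves medians up to an error $H(p)$ and $\sigma\pi$ moves points by at most $H(p)$.
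\end{itemize}
In a hyperbolic graph, any choice of a point uniformly close to the three sides of each geodesic triangle is a coarse median of rank at most $1$ \cite{Bow}. Products (with the $\ell^1$ metric) of coarse median spaces are coarse median, and the bounds on the rank add.

\begin{lemma}\label{lem:sub}
  Let $(Y,\rho,\nu)$ be a coarse median space of rank at most $d$. Let $X\subset Y$ carry a metric differing from $\rho$ by a bounded amount, and let $\mu:X^3\to X$ be at bounded distance from $\nu|_{X^3}$. Then $\mu$ is a coarse median of rank at most $d$.
\end{lemma}

\begin{proof}
  The condition (C1) is inherited. Given $A\subset X$ with $|A|\leq p$, take $\Pi,\pi,\sigma$ from (C2) for $Y$. We may assume that $\pi(A)$ generates $\Pi$, so that $|\Pi|\leq 2^{2^p}$. Each element of $\Pi$ is then reached from $\pi(A)$ by at most $2^{2^p}$ median operations. Induction on their number, using (C1), shows that $\sigma(\Pi)$ lies in a neighbourhood of $X$ whose radius depends only on $p$. Moving the points of $\sigma(\Pi)$ into $X$ gives (C2).
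\end{proof}

A map $f$ between spaces with ternary operations is \emph{quasimedian} if it intertwines the operations up to a bounded error. A map $f$ defined on a connected graph is a \emph{coarse embedding} if it is Lipschitz, and the distance between $f(x)$ and $f(y)$ tends to infinity uniformly with the distance between $x$ and $y$.

\subsection{Dimension and Property A}\label{subsec:dim}

A family of subsets of a metric space is \emph{$r$-disjoint} if points in distinct members are more than $r$ apart. A collection of spaces has \emph{asymptotic dimension at most $n$ uniformly} if for each integer $r\geq1$ there is $D(r)$ such that each of the spaces is covered by $n+1$ families which are $r$-disjoint and consist of sets of diameter at most $D(r)$. A graph has \emph{finite Assouad--Nagata dimension} if it has such covers, for some $n$, with $D$ linear.

All we need to know about Property A is that it implies coarse embeddability into Hilbert space \cite{Yu}. The following lemma is standard.

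\begin{lemma}\label{lem:forest}
  For every integer $s\geq1$, a forest is covered by two $s$-disjoint families of sets of diameter at most $4s$.
\end{lemma}

\begin{proof}
  Root each component, and let the $j$-th layer consist of the vertices of depth in $[js,(j+1)s)$. Group its vertices by their ancestor at depth $\max\{j-1,0\}s$. Sort the groups into two families by the parity of $j$.
\end{proof}

\subsection{Path decompositions}\label{subsec:pathdec}

A \emph{path decomposition} of a graph is a finite or infinite sequence $(B_t)$ of non-empty finite sets of vertices, called \emph{bags}, such that each edge lies in some bag, and for each vertex $v$ the set $\{t\mid v\in B_t\}$ is a non-empty interval. It follows that the bags meeting a given connected subgraph also form an interval.

\section{An obstruction}\label{sec:obstr}

We obstruct embeddings by double covers whose sheets cannot be pulled apart. These are relative expanders in the spirit of Arzhantseva and Tessera \cite{AT}; describing double covers by signed adjacency matrices follows Bilu and Linial \cite{BL}.

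A \emph{signing} of a finite graph $\Gamma=(V,E)$ is a map $s:E\to\{\pm1\}$. Write $A_s$ for the matrix with entry $s(uv)$ at $(u,v)$ when $uv\in E$, and $0$ otherwise. Marcus, Spielman and Srivastava \cite{MSS} proved that there is always a signing such that all eigenvalues of $A_s$ are at most the spectral radius of the universal cover of $\Gamma$. If the valence is at most $\Delta$, where $\Delta\geq2$, this radius is at most $2\sqrt{\Delta-1}$.

\begin{proposition}\label{prop:lift}
  Let $\Gamma$ be a finite connected graph with all valences between $8$ and $16$. Then $\Gamma$ has a connected double cover $Z$, with deck transformation $u\mapsto\bar u$, with the following property. If $g$ maps $Z$ to a Hilbert space and $\|g(u)-g(v)\|^2\leq L$ for all edges $uv$, then $\|g(u)-g(\bar u)\|^2\leq128L$ for some vertex $u$.
\end{proposition}

\begin{proof}
  Choose a signing $s$ such that the eigenvalues of $A_s$ are at most $2\sqrt{15}$. Let $Z$ have vertex set $V\times\{\pm1\}$, with $(u,i)$ adjacent to $(v,s(uv)i)$ for $uv\in E$. Put $h(u)=g(u,1)-g(u,-1)$. The two lifts of an edge $uv$ show that $\|h(u)-s(uv)h(v)\|^2\leq4L$. As $|E|\leq 8|V|$,
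  \begin{align*}
    32L|V| &\geq\sum_{uv\in E}\|h(u)-s(uv)h(v)\|^2
    =\sum_{u\in V}\deg(u)\|h(u)\|^2-\langle A_sh,h\rangle\\
    &\geq\bigl(8-2\sqrt{15}\bigr)\sum_{u\in V}\|h(u)\|^2\geq\frac14\sum_{u\in V}\|h(u)\|^2.
  \end{align*}
  This gives the required vertex. Taking for $g$ the characteristic function of a component, and $L=0$, we see that $Z$ is connected.
\end{proof}

\section{Ordered graphs}\label{sec:ordered}

An \emph{ordered graph} is a finite graph with a total order on its vertices. For a vertex $t$ and $R\in\N$, the \emph{$R$-front} at $t$ is the subgraph induced on
$$
  N_R(\{v\mid v\leq t\})\cap N_R(\{v\mid v\geq t\}).
$$
We want all $R$-fronts to be forests. To this end we repeatedly pass to (a finite part of) a homology cover. Iterated homology covers were used to obstruct Property A in \cite{AGS}. Here each cover is ordered lexicographically, with the coordinates ranked by the previous order, as in the stepping-up constructions of Erd\H os and Hajnal in Ramsey theory.

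\begin{definition}\label{def:step}
  Let $\Gamma=(V,E)$ be an ordered graph whose edges have been oriented (in a way unrelated to the order), and let $N\geq2$. Denote by $\tp(e)$ the larger endpoint of an edge $e$. Fix a total order on $E$ such that $e\leq e'$ implies $\tp(e)\leq\tp(e')$.

  The graph $\Gamma'$ has vertex set $V\times\{1,\dots,N\}^E$. For each edge $e$, oriented from $u$ to $v$, and each $\phi$ with $\phi(e)<N$, join $(u,\phi)$ to $(v,\phi+1_e)$.

  If $\phi\neq\psi$, we declare $(u,\phi)<(v,\psi)$ when $\phi(e)<\psi(e)$ at the largest edge $e$ where $\phi$ and $\psi$ differ. If $\phi=\psi$, we compare $u$ and $v$.
\end{definition}

At each vertex of $\Gamma'$ there is at most one edge over a given edge of $\Gamma$. So the maximal valence does not increase, and non-backtracking walks in $\Gamma'$ project to non-backtracking walks in $\Gamma$. The ratio of the number of edges to the number of vertices is multiplied by $1-1/N$.

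A step of a walk in an oriented graph is \emph{positive} if it follows the orientation, and \emph{negative} otherwise.

\begin{lemma}\label{lem:descent}
  Let $C'$ be a cycle in $\Gamma'$ and let $t$ be a vertex of $\Gamma'$. Then there are a cycle $C$ in $\Gamma$, and a lift $v'\in C'$ of each vertex $v\in C$, such that one of the following holds.
  \begin{itemize}
    \item[(i)] For every $v\in C$, the projection of any walk from $v'$ to a vertex $\geq t$ makes a positive step along an edge $e$ with $\tp(e)\geq\max C$.
    \item[(ii)] For every $v\in C$, the projection of any walk from $v'$ to a vertex $\leq t$ makes a negative step along an edge $e$ with $\tp(e)\geq\max C$.
  \end{itemize}
  If $t=\max C'$, we can arrange that (i) holds.
\end{lemma}

\begin{proof}
  Write $t=(w,\psi)$. The second coordinate is not constant on $C'$, so there is a largest edge $\theta\in E$ such that $\phi(\theta)\neq\psi(\theta)$ for some $(u,\phi)\in C'$. The coordinates indexed by edges larger than $\theta$ are constant on $C'$. Hence no edge of $C'$ lies over such an edge.

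  Suppose first that the minimum $a$ of $\phi(\theta)$ over $(u,\phi)\in C'$ satisfies $a<\psi(\theta)$. This is automatic when $t=\max C'$. We shall establish (i).

  If $\phi(\theta)=a$ throughout $C'$, let $A$ be all of $C'$. Otherwise, let $A$ be a maximal arc of $C'$ on which $\phi(\theta)=a$. In the latter case both edges of $C'$ leaving $A$ increase $\phi(\theta)$. So they lie over $\theta$, and both ends of $A$ lie over the initial vertex of $\theta$. The ends are distinct, since a vertex meets at most one edge over $\theta$.

  In either case $A$ projects to a non-backtracking walk of positive length which ends where it starts, and which only uses edges smaller than $\theta$. Such a walk cannot lie in a forest, so its edges contain a cycle $C$, and $\max C\leq\tp(\theta)$. For each $v\in C$ choose a lift $v'=(v,\phi)$ in $A$. Then $\phi$ agrees with $\psi$ on the edges larger than $\theta$, and $\phi(\theta)<\psi(\theta)$.

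  Now let $(y,\chi)\geq t$. If $\chi$ differs from $\psi$ at an edge larger than $\theta$, then the largest such edge $e$ satisfies $\chi(e)>\psi(e)=\phi(e)$. If not, then $e=\theta$ satisfies $\chi(e)\geq\psi(e)>\phi(e)$. Either way $\chi(e)>\phi(e)$, so the projection of a walk from $v'$ to $(y,\chi)$ must make a positive step along $e$. Finally, $\tp(e)\geq\tp(\theta)\geq\max C$.

  If $a\geq\psi(\theta)$, then the maximum of $\phi(\theta)$ over $C'$ exceeds $\psi(\theta)$. The same argument, with an arc on which the maximum is attained, gives (ii).
\end{proof}

The lemma passes from a cycle in a front of $\Gamma'$ to a cycle in a front of $\Gamma$, and it may also shorten the walks witnessing this. If a walk is not shortened, the direction of its last step is prescribed. By reversing all orientations at each stage, we make sure that this cannot happen twice in a row.

\begin{proposition}\label{prop:fronts}
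  For every $R\in\N$ there is a connected ordered graph, with all valences between $8$ and $16$, whose $R$-fronts are all forests.
\end{proposition}

\begin{proof}
  Put $k=2R+3$ and choose $N$ with $8(1-1/N)^k>7$. Let $\Gamma_0$ be the complete graph on $17$ vertices, with any order and orientation. Inductively, let $\Gamma_{j+1}=\Gamma_j'$, oriented so that the projection $\Gamma_{j+1}\to\Gamma_j$ \emph{reverses} the orientation of every edge.

  \textbf{Claim.} Every $R$-front of $\Gamma_k$ is a forest.

  Suppose that the $R$-front at a vertex $t_k$ contains a cycle $C_k$. For $j=k,\dots,1$, apply Lemma \ref{lem:descent} to $C_j$ and $t_j$ to get a cycle $C_{j-1}$ in $\Gamma_{j-1}$, and put $t_{j-1}=\max C_{j-1}$. For $j<k$ we arrange the alternative (i). Pick $v_0\in C_0$, and let $v_j\in C_j$ be the lift of $v_{j-1}$ provided by the lemma.

  As $v_k$ lies in the $R$-front, there are walks of length at most $R$ from $v_k$ to a vertex $\geq t_k$ and to a vertex $\leq t_k$. Let $P$ be the one to which the lemma applies, and let $P_j$ be its projection to $\Gamma_j$, which starts at $v_j$. For $j<k$, let $\ell_j$ be the number of steps after which $P_j$ first visits a vertex $\geq t_j$. By the lemma, $\ell_{k-1}$ is defined and $\ell_{k-1}\leq R$.

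  Let $1\leq j<k$, and apply (i) to the first $\ell_j$ steps of $P_j$. For some $i$ with $1\leq i\leq\ell_j$, the $i$-th step of $P_{j-1}$ is positive and has an endpoint $\geq t_{j-1}$. So $\ell_{j-1}$ is defined and $\ell_{j-1}\leq i\leq\ell_j$. In particular, if $\ell_{j-1}=\ell_j$, then the $\ell_j$-th step of $P_{j-1}$ is positive.

  Consequently, $\ell_{j-1}=\ell_j=\ell_{j+1}$ would make the $\ell_j$-th step positive in both $P_j$ and $P_{j-1}$, contrary to our choice of orientations. Thus $\ell_{j+1}\geq\ell_{j-1}+1$ for $1\leq j\leq k-2$. Since $k-1=2R+2$, we get $\ell_{k-1}\geq R+1$. This contradiction proves the Claim.

  \smallskip

  The graph $\Gamma_k$ has valence at most $16$, and more than $7$ times as many edges as vertices. The latter property survives the deletion of a vertex of valence at most $7$. Delete such vertices for as long as possible. What remains is non-empty; take one of its components, with the induced order. Its $R$-fronts are subgraphs of $R$-fronts of $\Gamma_k$.
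\end{proof}

\section{Path decompositions}\label{sec:path}

We now combine the two previous sections. The parametrisation by $K$ is chosen to suit Section \ref{sec:coarsemed}.

\begin{proposition}\label{prop:ZK}
  For every integer $K\geq1$ there is a finite connected graph $Z_K$ of valence at most $16$, with an involution $u\mapsto\bar u$ and a path decomposition, such that:
  \begin{itemize}
    \item[(i)] For every bag $B$, the subgraph induced on $N_{2^{K+1}}(B)$ is a forest.
    \item[(ii)] The vertices $u$ and $\bar u$ lie in the same bags, and are more than $2^K$ apart.
    \item[(iii)] If $g$ maps $Z_K$ to a Hilbert space and $\|g(u)-g(v)\|^2\leq L$ for all edges $uv$, then $\|g(u)-g(\bar u)\|^2\leq128L$ for some $u$.
  \end{itemize}
\end{proposition}

\begin{proof}
  Take $\Gamma$ from Proposition \ref{prop:fronts} with $R=2^{K+1}+1$, and list its vertices as $v_1<\dots<v_n$. The sets
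  $$
    A_t=\{v_t\}\cup\{v<v_t\mid v\text{ has a neighbour }\geq v_t\}
  $$
  form a path decomposition of $\Gamma$. The set $N_{2^{K+1}}(A_t)$ lies in the $R$-front at $v_t$, so it induces a forest $F_t$.

  Let $Z_K$ be the double cover from Proposition \ref{prop:lift}, so that (iii) holds, and let the bags be the preimages $B_t$ of the $A_t$. The preimage of $F_t$ contains $N_{2^{K+1}}(B_t)$. It consists of two disjoint copies of $F_t$, swapped by the involution. This gives (i). It also gives (ii), because a path of length at most $2^K$ starting at $u\in B_t$ stays in one of the copies.
\end{proof}

\begin{theorem}\label{thm:hurewicz}
  There is a connected graph of bounded valence which has a path decomposition whose bags, with the ambient metric, have asymptotic dimension at most $1$ uniformly, and which does not embed coarsely into Hilbert space. In particular, it does not have Property A.
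\end{theorem}

\begin{proof}
  For each $K$, join a vertex in the last bag of $Z_K$ to a vertex in the first bag of $Z_{K+1}$ by an edge. Concatenate the path decompositions, inserting the new edges as bags. In the resulting graph each $Z_K$ is isometrically embedded, so (ii) and (iii) of Proposition \ref{prop:ZK} rule out a coarse embedding into Hilbert space.

  Fix $r\geq1$, and let $B$ be a bag of $Z_K$ with $2^{K+1}\geq r$. Two points of $B$ at distance at most $r$ are at the same distance in the forest induced on $N_{2^{K+1}}(B)$. So Lemma \ref{lem:forest} provides two $r$-disjoint families of sets of diameter at most $4r$ covering $B$. The remaining bags are single edges or lie in finitely many of the $Z_K$, so their diameters are bounded in terms of $r$.
\end{proof}

\begin{remark}
  Send each vertex of this graph to the index of the first bag containing it, and extend linearly over the edges. This is a proper continuous map to $\R$, whose fibre over $x$ lies within distance $1$ of the bag with index $\lceil x\rceil$. By the finite union theorem for asymptotic dimension, preimages of intervals of a given length have asymptotic dimension at most $1$ uniformly. So the Lipschitz hypothesis in \cite{BD} cannot be weakened to continuity, even if one only wants to conclude Property A.
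\end{remark}

\section{Coarse medians}\label{sec:coarsemed}

Our space lies in the product of a hyperbolic graph $W$ with a ray, which we think of as time. The graph $W$ is a hyperbolic cone over all the $Z_K$, and it is infinite dimensional. At time $t$ we keep only the part of $W$ near the cone over the $t$-th bag. This part has small dimension, and time runs slowly enough for the whole space to have finite dimension. On the other hand, the median recognises vertical segments at different times as parallel. A quasimedian map therefore has to deal with all of $Z_K$ at once.

\smallskip

Let $Z$ be the disjoint union of the graphs $Z_K$ from Proposition \ref{prop:ZK}. Define a metric $\delta$ on $Z$ by
$$
  \delta(u,v)=\min\{1,\,2^{-K}d_K(u,v)\}\qquad(u,v\in Z_K),
$$
where $d_K$ is the metric of $Z_K$, and by $\delta(u,v)=1$ if $u,v$ lie in different components. List the bags of $Z_1$, then those of $Z_2$, and so on, writing each bag of $Z_K$ down $K$ times in a row. This is a path decomposition $(B_t)_{t\in\N}$ of $Z$. We call each block of $K$ repetitions a \emph{run}.

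The graph $W$ is a truncated version of the combinatorial horoball of Groves and Manning \cite{GM}. Its vertices are the pairs $(u,n)$ with $u\in Z_K$ and $0\leq n\leq K$, where all the pairs $(u,0)$ are identified to one vertex $*$. We call $n$ the \emph{depth}. There are \emph{vertical} edges from $(u,n)$ to $(u,n-1)$, and \emph{horizontal} edges from $(u,n)$ to $(v,n)$ whenever $n\geq1$ and $0<\delta(u,v)\leq2^{-n}$. Denote the metric of $W$ by $\rho_W$.

For $a=(u,m)$ and $b=(v,n)$, let $\langle a,b\rangle\in\N$ be the largest integer $k\leq\min\{m,n\}$ with $\delta(u,v)\leq2^{-k}$. The triangle inequality for $\delta$ gives
\begin{equation}\label{eq:ultra}
  \langle a,c\rangle\geq\min\{\langle a,b\rangle,\langle b,c\rangle\}-1.
\end{equation}

\begin{lemma}\label{lem:W}
  The graph $W$ has the following properties.
  \begin{itemize}
    \item[(i)] For $a=(u,m)$ and $b=(v,n)$ we have $|\rho_W(a,b)-(m+n-2\langle a,b\rangle)|\leq1$.
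    \item[(ii)] It is hyperbolic.
    \item[(iii)] Let $a_i=(u_i,n_i)$ for $i=1,2,3$, and suppose that $k=\langle a_1,a_2\rangle$ is the largest of the numbers $\langle a_i,a_j\rangle$, $i\neq j$. Then $c=(u_1,k)$ is uniformly close to all three sides of any geodesic triangle with vertices $a_1,a_2,a_3$.
  \end{itemize}
\end{lemma}

\begin{proof}
  For the upper bound in (i), go vertically to depth $\langle a,b\rangle$, cross at most one horizontal edge, and go vertically to $b$. For the lower bound, take a path from $a$ to $b$ with least depth $j$ and with $h$ horizontal edges. Its length is at least $m+n-2j+h$. If $j=0$ or $h=0$, then $\langle a,b\rangle\geq j$. Otherwise $\delta(u,v)\leq h2^{-j}$, so
  $$
    \langle a,b\rangle\geq j-\lceil\log_2h\rceil\geq j-(h+1)/2.
  $$
  In all cases the length is at least $m+n-2\langle a,b\rangle-1$.

  By (i), the Gromov product of $a$ and $b$ at $*$ is within $1/2$ of $\langle a,b\rangle$. So (ii) follows from \eqref{eq:ultra}.

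  For (iii), put $l=\langle a_1,a_3\rangle$. Then $\langle c,a_3\rangle=l$, and $\langle a_2,a_3\rangle\leq l+1$ by \eqref{eq:ultra}. The distances from $c$ to $a_1,a_2,a_3$ are at most $n_1-k$, $n_2-k+1$ and $n_3+k-2l+1$ respectively. Comparing with (i), we find that
  $$
    \rho_W(a_i,c)+\rho_W(c,a_j)\leq\rho_W(a_i,a_j)+5\qquad(i\neq j).
  $$
  In a hyperbolic graph, this bounds the distance from $c$ to any geodesic between $a_i$ and $a_j$.
\end{proof}

Consider the product graph $W\times\N$, whose metric is the $\ell^1$ metric.

\begin{definition}\label{def:X}
  Let $X$ be the subgraph of $W\times\N$ induced on
  $$
    \{(u,n,t)\mid\delta(u,B_t)\leq2^{-n}\},
  $$
  and denote its edge-path metric by $\rho$.
\end{definition}

The points $o_t=(*,t)$ all lie in $X$. If $(u,n,t)\in X$ and $n\geq1$, then $(u,n-1,t)\in X$, and $u$ lies in the same $Z_K$ as $B_t$. Thus $X$ has finitely many vertices at each time, and so it is locally finite.

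The next lemma is where the path decomposition is used. Write $k^-=\max\{k-1,0\}$.

\begin{lemma}\label{lem:between}
  Let $(u_1,n_1,t_1)$ and $(u_2,n_2,t_2)$ be in $X$, and let $k=\langle(u_1,n_1),(u_2,n_2)\rangle$. Then $(u_1,k^-,t)\in X$ for all $t$ between $t_1$ and $t_2$.
\end{lemma}

\begin{proof}
  We may assume that $k\geq2$. The closed $\delta$-ball of radius $2^{1-k}<1$ about $u_1$ is a ball in one of the graphs $Z_K$, so it is connected. It meets $B_{t_1}$. It also meets $B_{t_2}$, since $\delta(u_1,u_2)$ and $\delta(u_2,B_{t_2})$ are both at most $2^{-k}$. Therefore it meets $B_t$.
\end{proof}

Given three points $x_i=(u_i,n_i,t_i)\in X$, choose indices $i\neq j$ for which the number $k=\langle(u_i,n_i),(u_j,n_j)\rangle$ is largest, and put
$$
  \mu(x_1,x_2,x_3)=\bigl(u_i,\,k^-,\,\med(t_1,t_2,t_3)\bigr).
$$
The middle one of three numbers lies between any two of them. So this point belongs to $X$, by Lemma \ref{lem:between}.

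\begin{proposition}\label{prop:coarsemed}
  The graph $X$ is connected, and $\rho$ exceeds the metric of $W\times\N$ by at most $4$. The map $\mu$ is a coarse median of rank at most $2$ on $(X,\rho)$.
\end{proposition}

\begin{proof}
  In the notation of Lemma \ref{lem:between}, go vertically from $(u_1,n_1,t_1)$ to $(u_1,k^-,t_1)$, then in time to $(u_1,k^-,t_2)$, then along at most one edge to $(u_2,k^-,t_2)$, and finally vertically to $(u_2,n_2,t_2)$. This path lies in $X$, and its length is at most $n_1+n_2-2k+3+|t_1-t_2|$. The first statement now follows from Lemma \ref{lem:W}(i).

  The space $W\times\N$ is coarse median of rank at most $2$. By Lemma \ref{lem:W}(iii), $\mu$ is at bounded distance from its median. So Lemma \ref{lem:sub} applies.
\end{proof}

\begin{proposition}\label{prop:nagata}
  The graph $X$ has finite Assouad--Nagata dimension.
\end{proposition}

\begin{proof}
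  Fix an integer $r\geq1$ and split $\N$ into intervals $I$ of $r$ consecutive integers. Let $W_I$ be the projection of $X\cap(W\times I)$ to $W$.

  \textbf{Claim.} Each $W_I$ is covered by nine $r$-disjoint families of subsets of $W$ of diameter at most $4r+3$.

  The first family has one member, the set of vertices of depth less than $2r$. Any other point $(u,n)\in W_I$ has $u\in Z_K$ with $K\geq2r$, and $\delta(u,B_t)\leq1/2$ for some $t\in I$. This $t$ lies in a run of length $K$, and $I$ meets at most two runs of length at least $2r$. So it suffices to fix one bag $B$ of $Z_K$, put $U=\{u\mid\delta(u,B)\leq1/2\}$, and cover the points $(u,n)$ with $u\in U$ and $n\geq2r$ by four families.

  Let $F$ be the forest induced on $N_{2^{K+1}}(B)$ in $Z_K$. For each $j\geq2$ with $jr\leq K$, cover $F$ as in Lemma \ref{lem:forest} with $s=2^{K-(j-1)r}$. To each member $S$ of this cover associate the set
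  $$
    S_j=\{(u,n)\in W\mid u\in S\cap U,\ jr\leq n<(j+1)r\}.
  $$
  Sort these sets into four families, according to the parity of $j$ and the family containing $S$.

  If $u,v\in S$, then $\delta(u,v)\leq2^{2-(j-1)r}$. So any $a,b\in S_j$ satisfy $\langle a,b\rangle\geq(j-1)r-2$, and $\rho_W(a,b)\leq4r+3$ by Lemma \ref{lem:W}(i).

  Now let $a=(u,m)$ and $b=(v,n)$ lie in distinct sets of one family. If these sets have different indices $j$, then $|m-n|>r$. If they have the same index $j$, then $u$ and $v$ are more than $s$ apart in $F$. Since $s<2^K$ and $u\in N_{2^{K-1}}(B)$, every path of length at most $s$ starting at $u$ lies in $F$. Hence $d_K(u,v)>s$, and so $\delta(u,v)>2^{-(j-1)r}$. It follows that $\langle a,b\rangle<(j-1)r$, and $\rho_W(a,b)>2r$ by Lemma \ref{lem:W}(i). The Claim is proved.

  \smallskip

  Multiply the sets from the Claim by $I$ and intersect with $X$. Non-consecutive intervals are more than $r$ apart, so we obtain eighteen $r$-disjoint families covering $X$. By Proposition \ref{prop:coarsemed}, their members have $\rho$-diameter at most $5r+7\leq12r$.
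\end{proof}

It remains to exploit parallelism. The following lemma says that a quadrilateral in $L^1$ which is nearly a median rectangle is nearly a parallelogram.

\begin{lemma}\label{lem:rectangle}
  Let $\phi_1,\dots,\phi_4\in L^1(\Omega)$, with indices taken modulo $4$. Then
  $$
    \|\phi_1-\phi_2+\phi_3-\phi_4\|_1\leq\sum_{i=1}^4\|\phi_i-\med(\phi_{i-1},\phi_i,\phi_{i+1})\|_1.
  $$
\end{lemma}

\begin{proof}
  It is enough to prove this for real numbers $\phi_i$. Suppose first that they lie in $\{0,1\}$. The right hand side then counts the entries that differ from both of their neighbours. The left hand side is $1$ if one entry differs from the other three, $2$ if the entries alternate, and $0$ otherwise. So the inequality holds. In general, apply it to the numbers $1_{\{\phi_i>s\}}$ and integrate over $s\in\R$, noting that $\med$ commutes with monotone maps.
\end{proof}

\begin{theorem}\label{thm:main}
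  The locally finite graph $X$ is a coarse median space of rank two and of finite Assouad--Nagata dimension. It has no quasimedian coarse embedding into any median metric space. In particular, there is no quasimedian quasi-isometry from $X$ to a CAT(0) cube complex with its edge-path metric.
\end{theorem}

\begin{proof}
  By Propositions \ref{prop:coarsemed} and \ref{prop:nagata}, $X$ is coarse median of rank at most $2$ and has finite Assouad--Nagata dimension. A vertex $u$ in a bag of $Z_K$ and the corresponding run determine a grid $\{(u,n,t)\}$ in $X$, with $0\leq n\leq K$ and $t$ in the run. These grids are isometrically embedded, so $X$ is not hyperbolic, and the rank is exactly $2$ by \cite[Theorem 2.1]{Bow}.

  Suppose that $f$ is a quasimedian coarse embedding of $X$ into a median space. By Subsection \ref{subsec:median}, we may assume that this space is $L^1(\Omega)$. Let $L$ bound both the Lipschitz constant of $f$ and the error with which it preserves medians.

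  Fix $K$. For $u\in Z_K$ and a time $t$ with $u\in B_t$, write $x_{u,t}=(u,K,t)\in X$ and
  $$
    g_t(u)=f(x_{u,t})-f(o_t).
  $$
  We first show that $g_t(u)$ hardly depends on $t$. Let $u\in B_t\cap B_{t'}$, and denote the points $x_{u,t},o_t,o_{t'},x_{u,t'}$ by $p_1,p_2,p_3,p_4$. Each $p_i$ shares its $W$-coordinate with one cyclic neighbour, and its time with the other. By the definition of $\mu$, the point $\mu(p_{i-1},p_i,p_{i+1})$ is equal or adjacent to $p_i$. Hence $f(p_i)$ is within $2L$ of $\med(f(p_{i-1}),f(p_i),f(p_{i+1}))$, and Lemma \ref{lem:rectangle} gives
  $$
    \|g_t(u)-g_{t'}(u)\|_1\leq8L.
  $$

  For each $u\in Z_K$ choose one such time $t$ and put $g(u)=g_t(u)$. Whenever $u,v\in B_t$, we then have
  \begin{equation}\label{eq:compare}
    \bigl\|\bigl(g(u)-g(v)\bigr)-\bigl(f(x_{u,t})-f(x_{v,t})\bigr)\bigr\|_1\leq16L.
  \end{equation}
  If $uv$ is an edge of $Z_K$, it lies in some bag $B_t$, and $x_{u,t}$ is adjacent to $x_{v,t}$. So $\|g(u)-g(v)\|_1\leq17L$. By \eqref{eq:J} and Proposition \ref{prop:ZK}(iii), applied to $J\circ g$, there is $u\in Z_K$ with $\|g(u)-g(\bar u)\|_1\leq128\cdot17L$.

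  By Proposition \ref{prop:ZK}(ii), the vertices $u$ and $\bar u$ lie in a common bag $B_t$, and $\delta(u,\bar u)=1$. From \eqref{eq:compare} and Lemma \ref{lem:W}(i) we obtain
  $$
    \|f(x_{u,t})-f(x_{\bar u,t})\|_1\leq2192L\qquad\text{and}\qquad\rho(x_{u,t},x_{\bar u,t})\geq2K-1.
  $$
  As $K$ was arbitrary, $f$ is not a coarse embedding.
\end{proof}

\end{document}
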